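# A Short Proof of the Power Control and Throughput Scaling Theorems for the Distributed Cognitive Uplink

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives short, self-contained proofs of the theorems of Nekouei, Inaltekin and Dey on the distributed cognitive uplink with $N$ secondary users. Their theorems state that threshold based water-filling is optimum, and that the optimum sum-rate grows as $\frac{1}{\mathrm e n_h}\log\log N$ under joint power and interference constraints and as $\frac{1}{\mathrm e\gamma_g}\log N$ under an interference constraint alone. We derive both scaling laws from one pointwise inequality and two explicit transmission rules, without identifying the optimum policy. No multipliers, order statistics or uniform integrability arguments are needed. The inequality holds for every transmission probability, so it also shows that the best probability is asymptotic to $1/N$. The optimum policy is obtained separately, by pointwise maximization. No hypothesis is added, and the scaling laws come with a bounded error term.

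## I. Introduction

### A. Background and Motivation

In a distributed cognitive uplink, each secondary user (SU) chooses its power from two local measurements: its gain $h$ to the secondary base-station and its gain $g$ to the primary base-station. Simultaneous transmissions collide. Nekouei, Inaltekin and Dey [1] determined the optimum power control policy and its sum-rate scaling for two versions of this model. These are the *distributed total power and interference limited* (DTPIL) network and the *distributed interference limited* (DIL) network.

Their proof first solves the power control problem. It then expresses the sum-rate through the largest of the variables $h_i/(\lambda_N+\mu_Ng_i)$, where $\lambda_N$ and $\mu_N$ are implicitly defined multipliers. Most of the effort goes into controlling these multipliers and this maximum together. We show that neither is needed to determine the sum-rate.

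### B. Contributions

Our first contribution is a direct proof of the scaling laws. It rests on the inequality

$$
\log(1+hP)\le \mathbf 1_{\{P>0\}}\log t+\log^+\frac{h}{ct}+cP, \tag{1}
$$

valid for $h,c>0$, $P\ge0$ and $t\ge1$. We take $c=1$ for DTPIL networks and $c=g$ for DIL networks, and average. The constraints bound the last term, and a one-user tail estimate bounds the middle term. What remains is $\log t$ times the probability of a successful transmission. An explicit policy matches this bound up to a constant.

Our second contribution is a direct construction of the optimum policy, which also proves its existence and uniqueness. The two arguments are independent. Together they give Theorems 1–6 and Lemmas 1–2 of [1], whose numbering we keep. Table I compares the proofs.

**Table I. Ingredients of the proofs**

| Result | In [1] | Here |
|---|---|---|
| Optimum policy (Theorems 1, 4) | Convex relaxation, change of variables, KKT conditions in function space | Pointwise maximization, connectedness of $[0,1]$ |
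| DTPIL scaling (Theorem 2) | Optimum policy, a theorem on tails of products, concentration of maxima, limit of $\lambda_N$, Poisson approximation, Slutsky's theorem, uniform integrability | Inequality (1), a constant-power rule |
| DIL scaling (Theorem 5) | Optimum policy, limit of $\mu_N$, concentration of maxima, Slutsky's theorem, uniform integrability | Inequality (1), a constant-interference rule |
| Best transmission probability (Theorems 3, 6; Lemmas 1, 2) | Four further appendices | The same bounds |

### C. A Note on Notation and Organization

Logarithms are natural. We write $x^+=\max(x,0)$ and $\log^+x=(\log x)^+$, and $u\sim v$ means $u/v\to1$. Implied constants may depend on the fading laws and the power budgets, but not on $N$, the policy or the transmission probability.

Section II covers earlier work and Section III fixes the model. Section IV states the results, Section V evaluates an example, and Section VI concludes. The proofs are in the appendices. A reader interested only in the scaling laws needs just Appendices B and C.

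## II. Related Work

The model and the limit theorems are due to [1]. Our comparisons refer to that arXiv text, of which [2] is the journal version. The conference paper [3] obtains the optimum policy by the same relaxation and refers elsewhere for the scaling proof. The scaling proofs in [1] import concentration and integrability lemmas from [4] and a product-tail theorem from [5]. We use none of these results. Water-filling with a level depending on the interference gain goes back to the single-user and centralized problems in [6], [7].

The closest precedent for our lower bounds is the channel-aware ALOHA protocol of Qin and Berry [8]. For networks with no primary user, they showed that a simple threshold scheme is asymptotically optimal and identified the contention factor $1/\mathrm e$. Our two transmission rules adapt their idea to an interference constraint.

The other tools are also classical. The truncation $x\le t+(x-t)^+$ behind (1) is the device of Lai and Robbins [9] for bounding expected maxima. Our computation of the tail of $h/g$ is an easy case of Breiman's lemma [10]. Certifying optimality by maximizing a Lagrangian, with no convexity assumption, is Everett's method [11]. Merging several constraints into one is the surrogate constraint method [12], used for cognitive broadcast channels in [13]. The function $G$ in Appendix A already appears in [1]. We prove each of these steps in the form needed. Our contribution is the shorter route they give to the theorems of [1].

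## III. System Model

The $N\ge2$ SUs observe independent copies of a pair $(h,g)$ of independent power gains. The distribution functions $F_h$ and $F_g$ belong to the following class from [1].

**Definition 1.** A distribution function $F$ is in class $\mathcal C$ if it is continuous, vanishes on $(-\infty,0]$, increases strictly on $(0,\infty)$, and satisfies

$$
1-F(x)\sim\alpha x^l\mathrm e^{-\beta x^n+H(x)}\quad(x\to\infty),\qquad F(x)\sim\eta x^\gamma\quad(x\downarrow0).
$$

Here $\alpha,\beta,n,\eta,\gamma>0$, $l\in\mathbb R$ and $H(x)=o(x^n)$.

In [1], $H$ is also required to vary slowly, which we do not need. Subscripts $h$ and $g$ distinguish the parameters of the two laws. Of the asymptotic conditions, we use only

$$
-\log\Pr\{h>x\}\sim\beta_hx^{n_h}\quad(x\to\infty),\qquad F_g(x)\sim\eta_gx^{\gamma_g}\quad(x\downarrow0). \tag{2}
$$

A *policy* is a measurable function $P=P(h,g)\ge0$, common to all SUs. Its *transmission probability* is $p=\Pr\{P>0\}$. Data get through only when exactly one SU transmits, so the sum-rate is

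$$
R(p,N,P)=N(1-p)^{N-1}\,\mathsf E[\log(1+hP)]. \tag{3}
$$

Given $P_{\rm ave},Q_{\rm ave}>0$, the power and interference constraints are

$$
N\,\mathsf E[P]\le P_{\rm ave},\qquad N\,\mathsf E[gP]\le Q_{\rm ave}. \tag{4}
$$

A DTPIL network imposes both, and a DIL network imposes only the second. In either case, $R^\star(p,N)$ is the supremum of (3) over feasible policies with transmission probability $p$.

We call a sequence $(p_N)$ in $[0,1]$ *competitive* if $R^\star(p_N,N)\ge R^\star(1/N,N)$ for all large $N$. The sequence $1/N$ is competitive, and so is every sequence of maximizers $p_N^\star\in\arg\max_pR^\star(p,N)$.

## IV. The Optimum Policy and the Throughput Scaling Laws

For each network type, we state the optimum policy first and its sum-rate second. We then turn to the choice of transmission probability.

### A. Power Control and Throughput Scaling in DTPIL Networks

Let $F_{\lambda,\mu}$ be the distribution function of $h/(\lambda+\mu g)$.

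**Theorem 1.** *Let $p=1/N$, where $N\ge1/\Pr\{h>\max(1/P_{\rm ave},\,g/Q_{\rm ave})\}$. An optimum DTPIL policy exists and is unique up to null sets. It has the form*

$$
P^\star_{\rm DTPIL}=\left(\frac1{\lambda_N+\mu_Ng}-\frac1h\right)^+\mathbf 1_{\left\{\frac h{\lambda_N+\mu_Ng}>F^{-1}_{\lambda_N,\mu_N}\left(1-\frac1N\right)\right\}},
$$

*with $\lambda_N,\mu_N\ge0$ not both zero. The power constraint is tight if $\lambda_N>0$, and the interference constraint is tight if $\mu_N>0$.*

*Proof:* See Appendix A.

**Theorem 2.** *As $N\to\infty$,*

$$
R^\star_{\rm DTPIL}(1/N,N)=\frac{1}{\mathrm e\,n_h}\log\log N+O(1).
$$

*Proof:* See Appendix B.

Dividing by $\log\log N$ gives the limit stated in [1]. The proof shows that an on-off rule with constant power already achieves this rate. The next two results show that tuning the transmission probability gains at most a bounded amount.

**Theorem 3.** *For every competitive sequence, and in particular for $p_N=p_N^\star$,*

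$$
R^\star_{\rm DTPIL}(p_N,N)=\frac{1}{\mathrm e\,n_h}\log\log N+O(1).
$$

**Lemma 1.** *Every competitive sequence for a DTPIL network satisfies $Np_N\to1$.*

*Proof of Theorem 3 and Lemma 1:* See Appendix B.

The logarithmic dependence on $P_{\rm ave}$ noted in [1] can also be recovered. Appendix D shows that

$$
\mathrm e\,R^\star_{\rm DTPIL}(1/N,N)=\frac1{n_h}\log\frac{\log N}{\beta_h}+\log P_{\rm ave}+o(1). \tag{5}
$$

### B. Power Control and Throughput Scaling in DIL Networks

The function $\Pr\{h/g>x\}=\mathsf E[F_g(h/x)]$ decreases continuously and strictly from $1$ to $0$ on $(0,\infty)$. Hence there is a unique $\tau_N$ with $\Pr\{h/g>\tau_N\}=1/N$.

**Theorem 4.** *Let $p=1/N$, where $N\ge1/\Pr\{h>g/Q_{\rm ave}\}$. An optimum DIL policy exists, is unique up to null sets, and makes the interference constraint tight. It is*

$$
P^\star_{\rm DIL}=\left(\frac1{\mu_Ng}-\frac1h\right)^+\mathbf 1_{\{h/g>\tau_N\}},\qquad \frac1{\mu_N}=Q_{\rm ave}+\mathsf E\left[\frac gh\;\Big|\;\frac hg>\tau_N\right].
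$$

*Proof:* See Appendix A.

**Theorem 5.** *As $N\to\infty$,*

$$
R^\star_{\rm DIL}(1/N,N)=\frac{1}{\mathrm e\,\gamma_g}\log N+O(1).
$$

**Theorem 6.** *For every competitive sequence, and in particular for $p_N=p_N^\star$,*

$$
R^\star_{\rm DIL}(p_N,N)=\frac{1}{\mathrm e\,\gamma_g}\log N+O(1).
$$

**Lemma 2.** *Every competitive sequence for a DIL network satisfies $Np_N\to1$.*

*Proof of Theorems 5 and 6 and Lemma 2:* See Appendix C.

Here too Appendix D identifies the constant term. With $\kappa=\eta_g\mathsf E[h^{\gamma_g}]$,

$$
\mathrm e\,R^\star_{\rm DIL}(1/N,N)=\frac{\log(\kappa N)+1}{\gamma_g}+\log Q_{\rm ave}+o(1). \tag{6}
$$

## V. Numerical Results

The method also gives bounds for finite $N$. Consider a DIL network with $Q_{\rm ave}=1$ and unit-mean Rayleigh fading on both links. Then $\Pr\{h/g>x\}=1/(1+x)$ and $\tau_N=N-1$. The bounds (13) in Appendix D become

$$
\log(N-1)+N\log\frac N{N-1}\;\le\;\frac{R^\star_{\rm DIL}(1/N,N)}{(1-1/N)^{N-1}}\;\le\;\log N+N\log\frac N{N-1}.
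$$

Table II evaluates them, with the bounds rounded outward.

**Table II. Optimum DIL sum-rate in nats**

| $N$ | Lower bound | Upper bound | Asymptote $(\log N+1)/\mathrm e$ |
|---|---|---|---|
| 10 | 1.259 | 1.301 | 1.215 |
| 100 | 2.070 | 2.075 | 2.062 |
| 1000 | 2.910 | 2.911 | 2.909 |

## VI. Conclusions

We have reproved the theorems of [1] by separating the value of the power control problem from its solution. Up to a bounded term, the value is the ALOHA success probability $1/\mathrm e$ times the logarithm of a one-user threshold. That threshold has order $(\log N)^{1/n_h}$ in DTPIL networks and $N^{1/\gamma_g}$ in DIL networks. The solution is found by merging the constraints and maximizing separately in each channel state.

## Appendix A. Proof of Theorems 1 and 4

Put $c_0=1/P_{\rm ave}$, $c_1=g/Q_{\rm ave}$ and $c_\theta=(1-\theta)c_0+\theta c_1$ for $\theta\in[0,1]$. The constraints (4) read $N\mathsf E[c_0P]\le1$ and $N\mathsf E[c_1P]\le1$, and together they imply $N\mathsf E[c_\theta P]\le1$. We solve the problem under this single constraint and then choose $\theta$. For Theorem 4, take $\theta=1$ throughout.

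**Step 1: The candidate.** Let $Z_\theta=h/c_\theta$. The function

$$
(\theta,t)\mapsto\Pr\{Z_\theta>t\}=1-\mathsf E[F_h(tc_\theta)]
$$

is jointly continuous, and it decreases strictly in $t$ from $1$ to $0$. So $Z_\theta$ has no atoms, and the solution $t_\theta$ of $\Pr\{Z_\theta>t_\theta\}=1/N$ is unique and continuous in $\theta$. The hypothesis on $N$ gives $\Pr\{Z_\theta>1\}\ge1/N$, so $t_\theta\ge1$. Define

$$
w_\theta=1+N\mathsf E\left[Z_\theta^{-1}\mathbf 1_{\{Z_\theta>t_\theta\}}\right],\qquad P_\theta=\left(\frac{w_\theta}{c_\theta}-\frac1h\right)\mathbf 1_{\{Z_\theta>t_\theta\}}.
$$

On $\{Z_\theta>t_\theta\}$ we have $c_\theta P_\theta=w_\theta-Z_\theta^{-1}>0$, because $w_\theta>1$ and $Z_\theta>1$. Therefore

$$
\Pr\{P_\theta>0\}=1/N,\qquad N\mathsf E[c_\theta P_\theta]=1. \tag{7}
$$

**Step 2: Optimality under one constraint.** Fix $(h,g)$. On $x\ge0$, the strictly concave function $\log(1+hx)-c_\theta x/w_\theta$ is maximized at $x=(w_\theta/c_\theta-1/h)^+$. Its maximum is $G(w_\theta Z_\theta)$, where $G(y)=0$ for $y\le1$ and $G(y)=\log y+1/y-1$ for $y\ge1$.

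Let $\nu=G(w_\theta t_\theta)$. Since $w_\theta t_\theta>1$ and $G$ increases strictly on $[1,\infty)$, the difference $G(w_\theta Z_\theta)-\nu$ has the sign of $Z_\theta-t_\theta$. Whenever $Z_\theta\ne t_\theta$, it follows that $x=P_\theta(h,g)$ is the unique maximizer of

$$
\log(1+hx)-\frac{c_\theta x}{w_\theta}-\nu\mathbf 1_{\{x>0\}}.
$$

Thus every policy $P$ satisfies, almost surely,

$$
\log(1+hP_\theta)-\log(1+hP)\ge\frac{c_\theta(P_\theta-P)}{w_\theta}+\nu\left(\mathbf 1_{\{P_\theta>0\}}-\mathbf 1_{\{P>0\}}\right), \tag{8}
$$

with strict inequality where $P\ne P_\theta$.

Suppose $\Pr\{P>0\}=1/N$ and $N\mathsf E[c_\theta P]\le1$. All terms in (8) are then integrable, since $\log(1+hx)\le\log^+Z_\theta+c_\theta x$, and (2) gives finite means to $\log^+h$ and $\log^+(1/g)$. By (7), the right side of (8) has nonnegative mean. Hence $P_\theta$ is the unique optimum among such policies, up to null sets. Taking $\theta=1$ and $\mu_N=1/(w_1Q_{\rm ave})$ proves Theorem 4.

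**Step 3: Meeting both constraints.** For $j=0,1$, let

$$
S_j=\{\theta\in[0,1]:N\mathsf E[c_jP_\theta]\le1\}.
$$

By (7),

$$
(1-\theta)N\mathsf E[c_0P_\theta]+\theta N\mathsf E[c_1P_\theta]=1, \tag{9}
$$

where a term with weight zero is omitted. So $0\in S_0$, $1\in S_1$ and $S_0\cup S_1=[0,1]$.

Both sets are closed. Indeed, if $\theta_k\to\theta$, then $\mathbf 1_{\{Z_{\theta_k}>t_{\theta_k}\}}\to\mathbf 1_{\{Z_\theta>t_\theta\}}$ off the null set $\{Z_\theta=t_\theta\}$. The integrand defining $w_{\theta_k}$ is at most $1$, so $w_{\theta_k}\to w_\theta$ by bounded convergence. Thus $P_{\theta_k}\to P_\theta$ almost surely, and Fatou's lemma gives $\mathsf E[c_jP_\theta]\le\liminf_k\mathsf E[c_jP_{\theta_k}]$.

Since $[0,1]$ is connected, some $\theta$ lies in $S_0\cap S_1$. This $P_\theta$ is DTPIL feasible, so by Step 2 it is the unique DTPIL optimum. Set

$$
\lambda_N=\frac{1-\theta}{w_\theta P_{\rm ave}},\qquad\mu_N=\frac\theta{w_\theta Q_{\rm ave}}.
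$$

Then $\lambda_N+\mu_Ng=c_\theta/w_\theta$ and $F^{-1}_{\lambda_N,\mu_N}(1-1/N)=w_\theta t_\theta$, so $P_\theta$ has the stated form. By (9), each constraint with positive weight is tight. This proves Theorem 1. ∎

## Appendix B. Throughput Scaling in DTPIL Networks

We begin with a lemma that serves both network types. Let $(c,B)=(1,P_{\rm ave})$ for DTPIL networks and $(c,B)=(g,Q_{\rm ave})$ for DIL networks. Every feasible policy satisfies $N\mathsf E[cP]\le B$. Put $Z=h/c$ and

$$
\Delta_N(t)=N\,\mathsf E\left[\log^+\frac Zt\right]=\int_0^\infty N\Pr\{Z>t\mathrm e^s\}\,ds.
$$

**Lemma 3.** *Let $t_N\to\infty$ with $\log t_N=O(N)$. Suppose that*

*(i) $\Delta_N(t_N)=O(1)$, and*

*(ii) $R^\star(1/N,N)\ge\mathrm e^{-1}\log t_N-O(1)$.*

*Then every competitive sequence satisfies $R^\star(p_N,N)=\mathrm e^{-1}\log t_N+O(1)$ and $Np_N\to1$.*

*Proof:* For $t\ge1$,

$$
1+hP=1+Z\cdot cP\le\max(Z,t)\,(1+cP).
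$$

Taking logarithms and using $\log(1+cP)\le cP$ gives (1) when $P>0$. When $P=0$, (1) is trivial. Substituting (1) into (3) yields, for every $p\in[0,1]$,

$$
R^\star(p,N)\le Np(1-p)^{N-1}\log t+\Delta_N(t)+B. \tag{10}
$$

Let $a_N=(N-1)p_N$. Then

$$
Np_N(1-p_N)^{N-1}\le\frac N{N-1}\,a_N\mathrm e^{-a_N}=a_N\mathrm e^{-a_N}+O(1/N).
$$

Combining (ii), competitiveness, (10) and (i), we get

$$
\mathrm e^{-1}\log t_N-O(1)\;\le\;R^\star(p_N,N)\;\le\;a_N\mathrm e^{-a_N}\log t_N+O(1).
$$

Since $a\mathrm e^{-a}\le\mathrm e^{-1}$, the first claim follows. Dividing by $\log t_N$ shows that $a_N\mathrm e^{-a_N}\to\mathrm e^{-1}$. The function $a\mathrm e^{-a}$ increases strictly on $[0,1]$ and decreases strictly on $[1,\infty)$, so $a_N\to1$. Hence $Np_N\to1$. ∎

**Proof of Theorems 2 and 3 and Lemma 1.** Fix $b\in(0,\beta_h)$ and let $t_N=(b^{-1}\log N)^{1/n_h}$.

*Condition (i).* By (2), $\Pr\{h>x\}\le\exp(-bx^{n_h})$ for all large $x$. So for large $N$ and all $s\ge0$,

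$$
N\Pr\{h>t_N\mathrm e^s\}\le N^{1-\exp(n_hs)}\le N^{-n_hs}.
$$

Integrating gives $\Delta_N(t_N)\le1/(n_h\log N)$.

*Condition (ii).* Let $q=F_g(Q_{\rm ave}/P_{\rm ave})>0$. For $N>1/q$, choose $\sigma_N$ with $\Pr\{h>\sigma_N\}=1/(qN)$. Then $\sigma_N\to\infty$, and (2) gives $\sigma_N\sim(\beta_h^{-1}\log N)^{1/n_h}$. The policy

$$
P=P_{\rm ave}\,\mathbf 1_{\{h>\sigma_N,\ g\le Q_{\rm ave}/P_{\rm ave}\}}
$$

has transmission probability $1/N$ and satisfies both constraints in (4). Since $(1-1/N)^{N-1}\ge\mathrm e^{-1}$,

$$
R^\star_{\rm DTPIL}(1/N,N)\ge(1-1/N)^{N-1}\log(1+P_{\rm ave}\sigma_N)\ge\mathrm e^{-1}\log t_N-O(1). \tag{11}
$$

As $\log t_N=n_h^{-1}\log\log N+O(1)$, Lemma 3 gives all three statements. ∎

## Appendix C. Throughput Scaling in DIL Networks

Now $Z=h/g$. By (2), $\mathsf E[h^{\gamma_g}]<\infty$. By (2) and $F_g\le1$, there is a constant $K$ with $F_g(y)\le Ky^{\gamma_g}$ for all $y>0$. Dominated convergence, with majorant $Kh^{\gamma_g}$, gives

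$$
x^{\gamma_g}\Pr\{Z>x\}=\mathsf E\left[x^{\gamma_g}F_g(h/x)\right]\to\eta_g\mathsf E[h^{\gamma_g}]=\kappa\qquad(x\to\infty).
$$

Since $\tau_N\to\infty$, it follows that $\tau_N\sim(\kappa N)^{1/\gamma_g}$. We apply Lemma 3 with $t_N=\tau_N$.

*Condition (i).* The same limit gives $N\Pr\{Z>\tau_N\mathrm e^s\}=(1+o(1))\,\mathrm e^{-\gamma_gs}$, uniformly in $s\ge0$. Hence $\Delta_N(\tau_N)\to1/\gamma_g$.

*Condition (ii).* The policy

$$
P=\frac{Q_{\rm ave}}g\,\mathbf 1_{\{Z>\tau_N\}}
$$

has transmission probability $1/N$ and satisfies $N\mathsf E[gP]=Q_{\rm ave}$. Therefore

$$
R^\star_{\rm DIL}(1/N,N)\ge\mathrm e^{-1}\log(1+Q_{\rm ave}\tau_N)\ge\mathrm e^{-1}\log\tau_N-O(1).
$$

As $\log\tau_N=\gamma_g^{-1}\log N+O(1)$, Lemma 3 gives Theorems 5 and 6 and Lemma 2. ∎

## Appendix D. The Constant Terms

This appendix proves the refinements (5) and (6). None of the numbered theorems depends on it. Let

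$$
V_N=\frac{R^\star(1/N,N)}{(1-1/N)^{N-1}}.
$$

Since $(1-1/N)^{N-1}=\mathrm e^{-1}+O(1/N)$ and $R^\star(1/N,N)=O(\log N)$, we have $V_N=\mathrm eR^\star(1/N,N)+o(1)$.

For $t>0$, we have $1+hP\le\max(Z/t,1)(1+tcP)$. A feasible policy with $p=1/N$ satisfies $\mathsf E[cP\mid P>0]\le B$. Jensen's inequality, applied conditionally on $\{P>0\}$, therefore gives

$$
V_N\le\log(1+Bt)+\Delta_N(t). \tag{12}
$$

For DTPIL networks, take $t_N$ and $\sigma_N$ from Appendix B. By (11) and (12),

$$
\log(P_{\rm ave}\sigma_N)\le V_N\le\log(P_{\rm ave}t_N)+o(1).
$$

The gap between these bounds tends to $n_h^{-1}\log(\beta_h/b)$. Letting $b\uparrow\beta_h$ shows that $V_N=\log(P_{\rm ave}\sigma_N)+o(1)$, which is (5).

For DIL networks, the policy of Appendix C gives $V_N\ge\mathsf E[\log(Q_{\rm ave}Z)\mid Z>\tau_N]$. Together with (12), this yields

$$
\log(Q_{\rm ave}\tau_N)+\Delta_N(\tau_N)\le V_N\le\log(1+Q_{\rm ave}\tau_N)+\Delta_N(\tau_N). \tag{13}
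$$

Now (6) follows from $\tau_N\sim(\kappa N)^{1/\gamma_g}$ and $\Delta_N(\tau_N)\to1/\gamma_g$. ∎
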